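\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{dsfont}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question*}{Question}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
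\newcommand{\one}{\mathds{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\aT}{\mathfrak{a}_{\mathrm{T}}}
\newcommand{\pr}{\leq_{\mathrm{pr}}}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\forces}{\Vdash}
\newcommand{\LMA}{\mathsf{LMA}}
\newcommand{\cantor}{{}^{\omega}2}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\set}[2]{\{#1 \mid #2\}}
\newcommand{\seq}[2]{\langle #1 \mid #2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\spec}{spec}

\title{Forcing arbitrarily large $\aT$ with $\fd=\aleph_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an iteration theorem for a class of proper $\baire$-bounding forcings which keeps $\cof(\cM)=\aleph_1$ and places no upper bound on the continuum. The iterands need not be definable. As the main application, $\fd=\aleph_1$ is consistent with $\aT=\fc$ being arbitrarily large. The same model satisfies the forcing axiom for our class, as well as the strongest Baire category theorem for $\sigma$-ideals generated by closed sets that $\fd=\aleph_1$ permits.
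\end{abstract}

\maketitle

\section{Introduction}

Many cardinal characteristics come in pairs: one counts the sets needed for a covering task, and the other counts the sets needed when they must also be disjoint or almost disjoint. The dominating number $\fd$ is the least size of a cover of Baire space by compact sets, and $\aT$ is the least size of a partition of Baire space into compact sets. The sizes of all such partitions form the spectrum $\spec(\aT)$. Clearly $\fd\leq\aT$, and one would like to know what else a small cover says about the spectrum.

Forcing offers two approaches to this problem. With c.c.c.\ forcing one can add partitions of prescribed sizes while the continuum is large. Following work of Brian \cite{Brian}, Fischer and Schembecker realized spectra of unrestricted size in this way.

\begin{theorem*}[Fischer, Schembecker, 2023, \cite{FSspectra}]
Under {\sf GCH}, a set $\Theta$ of uncountable cardinals equals $\spec(\aT)$ in some c.c.c.\ extension, provided that it contains $\aleph_1$, has a largest element of uncountable cofinality, and is closed under singular limits and under successors of its members of countable cofinality.
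\end{theorem*}

In these models $\fd=\aT=\aleph_1$. Also the random model and the Sacks product model have partitions of size $\aleph_1$, see \cite{Newelski,FSpartitions}. Shelah's ultrapower model separates $\fd$ from $\aT$, but there $\fd$ lies above a measurable cardinal of the ground model \cite{FSpartitions}.

The second approach is to destroy partitions one at a time. Miller found a proper forcing for this purpose, and Spinas showed that it is $\baire$-bounding.

\begin{theorem*}[Miller, 1980, \cite{Miller}; Spinas, 1997, \cite{Spinas}]
It is consistent that $\fd=\aleph_1$ and $\aT=\fc=\aleph_2$.
\end{theorem*}

Cruz-Chapital, Fischer, Guzm\'an and \v{S}upina \cite{CFGS} later proved that this model satisfies $\cof(\cN)=\fa=\mathfrak{u}=\mathfrak{i}=\aleph_1$. For mad families no such model exists, by the recent solution of Roitman's problem.

\begin{theorem*}[Pelayo-G\'omez, 2026, \cite{Pelayo}]
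If $\fd=\aleph_1$, then $\fa=\aleph_1$.
\end{theorem*}

So $\fd=\aleph_1$ determines $\fa$, and it allows $\aT$ to be one cardinal larger. To our knowledge no larger value has been obtained, which raises the following question.

\begin{question*}
Does $\fd=\aleph_1$ imply $\aT\leq\aleph_2$, or any other fixed upper bound on $\aT$?
\end{question*}

This is an instance of the general difficulty of building models with $\fc>\aleph_2$, for which see \cite{Brendle}. Countable support iterations preserve the bounding property, but they do not get past $\fc=\aleph_2$. Finite support iterations add Cohen reals. Countable support products have neither defect, but their factors are chosen in the ground model, so they cannot be directed at the partitions which the product itself creates. We overcome this difficulty for a class $\Gamma$ of forcings (Definition~\ref{def:pure}). Up to forcing equivalence it contains Miller's partition forcing, Sacks forcing, Silver forcing and all $\sigma$-closed forcings.

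\begin{theorem*}
Countable support iterations of members of $\Gamma$ along arbitrary well-founded partial orders are proper and $\baire$-bounding, and every meager set in the extension is contained in a meager Borel set coded in the ground model.
\end{theorem*}

This is Theorem~\ref{thm:iteration}. Under {\sf CH} such an iteration is $\aleph_2$-c.c., regardless of its size, if each iterand has size at most $\aleph_1$ and each coordinate has at most $\aleph_1$ predecessors. This leads to a negative answer to the question above. Call a $\sigma$-ideal $I$ on a Polish space \emph{inner regular} if every Borel set outside $I$ has a compact subset outside $I$.

\begin{maintheorem*}
Assume {\sf CH} and let $\lambda$ be an infinite cardinal with $\lambda^{\aleph_1}=\lambda$. Then some proper, $\baire$-bounding, $\aleph_2$-c.c.\ forcing forces the following.
\begin{enumerate}[\normalfont (I)]
\item $\fd=\cof(\cM)=\aleph_1$ and $\aT=\fc=\lambda$.
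\item Every point-countable cover of a Polish space by fewer than $\fc$ closed sets has a countable subcover.
\item Let $I$ be a $\sigma$-ideal on a Polish space which is generated by closed sets. If $I$ is inner regular, then no Borel set outside $I$ is covered by fewer than $\fc$ members of $I$. Otherwise, some Borel set outside $I$ is covered by $\aleph_1$ members of $I$.
\item For every $\QQ\in\Gamma$, any $\aleph_1$ dense subsets of $\QQ$ are met by a filter.
\end{enumerate}
\end{maintheorem*}

Over a model of {\sf GCH} we may take any $\lambda$ of cofinality above $\aleph_1$, regular or singular. No large cardinals are used. The ideals in (III) need not be definable, and the forcings in (IV) may have any size. The number $\aleph_1$ in (IV) cannot be increased, since $\Gamma$ contains a collapse of $\aleph_2$.

Our method has several predecessors. Groszek and Jech \cite{GJ} iterated along well-founded partial orders with mixed support, and obtained a forcing axiom for perfect tree forcings together with large continuum. Asper\'o and Mota \cite{AM} used side conditions to force a fragment of {\sf PFA} with large continuum. Both axioms apply to Cohen forcing, so they imply $\fd>\aleph_1$. Non-linear countable support iterations of Sacks forcing were studied by Groszek \cite{Groszek} and Kanovei \cite{Kanovei}, and restricted memory is familiar from finite support constructions such as \cite{ShelahNull}. The closest preservation result is due to Zapletal \cite[Section~5.2]{Zapletal}. It concerns countable support products of definable proper bounding forcings which preserve Baire category, and we take from it the idea that this combination of properties should be productive. Our contribution is a preservation argument in which the iterands are arbitrary names over overlapping parts of the iteration. This is what allows us to destroy objects that appear along the way.

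\section{Preliminaries}\label{sec:prelim}

We begin with the spectrum, and then introduce the class $\Gamma$ and a forcing axiom for it.

\begin{definition}
$\spec(\aT)$ is the set of sizes of partitions of $\baire$ into non-empty compact sets, and $\aT$ is its least element.
\end{definition}

By \cite[Theorem~2.4]{Brian}, one obtains the same set from the uncountable partitions of any uncountable Polish space into closed sets. We write $\cof(\cM)$ for the cofinality of the meager ideal, and recall that $\fd\leq\cof(\cM)$.

Unless stated otherwise, a forcing is a separative preorder with a largest element $\one$. We abbreviate $\baire$-bounding to \emph{bounding}. A \emph{model} is a countable elementary submodel of $H(\chi)$, for a sufficiently large regular $\chi$. The letter $Y$ always denotes a non-empty countable preorder, which need not be separative or have a largest element. Products of preorders are ordered coordinatewise, and a factor $\omega$ is ordered by equality. Thus a dense open subset of $\omega\times Y$ is the same as a sequence of dense open subsets of $Y$.

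\begin{definition}
A forcing is \emph{Cohen preserving} if for every $Y$ in the ground model it forces that each dense open subset of $Y$ contains a dense open subset of $Y$ from the ground model.
\end{definition}

\begin{remark}\label{rem:cohen}
Consider $Y=\omega\times{}^{<\omega}2$. Its dense open subsets code the dense $G_\delta$-subsets of $\cantor$. So after a Cohen preserving forcing, every meager set is contained in a meager $F_\sigma$-set coded in the ground model. Such a forcing is also bounding, since any dense subset of $\set{(n,s)}{|s|\geq f(n)}$ yields a bound for $f$.
\end{remark}

\begin{definition}\label{def:pure}
A \emph{pure order} on a forcing $\QQ$ is a preorder $\pr$ on $\QQ$, contained in $\leq$, with the following properties.
\begin{enumerate}[(P1)]
\item Every $\pr$-decreasing $\omega$-sequence has a $\pr$-lower bound.
\item There is $h:\omega\times{}^{<\omega}\QQ\to\QQ$ as follows. If $B\subseteq\QQ$ is countable and closed under $h$, if $p\in B$, and if $\cD$ is a countable family of dense subsets of $B$, then there is $q\pr p$ such that every $D\in\cD$ is predense below $q$.
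\end{enumerate}
$\Gamma$ is the class of bounding forcings equipped with a pure order.
\end{definition}

\begin{remark}\label{rem:pure}
Since $h$ may list Skolem functions, it suffices to check (P2) for the sets $B=M\cap\QQ$, where $M$ is a model containing some fixed parameter. Condition (P2) implies properness. It is stronger because the members of $\cD$ need not come from dense sets in $M$. Every $\sigma$-closed forcing belongs to $\Gamma$, with $\leq$ as its pure order. Further examples are given in Section~\ref{sec:examples}.
\end{remark}

\begin{lemma}\label{lem:single}
Every $\QQ\in\Gamma$ is Cohen preserving.
\end{lemma}

\begin{proof}
Let $p\in\QQ$ and let $\dot U$ be a name for a dense open subset of $Y$. Take a model $M$ containing $\QQ$, $h$, $p$, $Y$ and $\dot U$, and enumerate $B=M\cap\QQ$ as $\seq{b_n}{n<\omega}$. For each $y\in Y$ choose a decreasing sequence $y=x_y(0)\geq x_y(1)\geq\cdots$ such that some extension of $b_n$ in $B$ forces $x_y(n+1)\in\dot U$. Then for each $y$ the set
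$$\set{b\in B}{b\forces x_y(n)\in\dot U\text{ for some }n}$$
is dense in $B$. By (P2), some $q\leq p$ forces that every sequence $x_y$ enters $\dot U$. Since $\QQ$ is bounding and $\dot U$ is open, there are $r\leq q$ and $g:Y\to\omega$ such that $r$ forces $x_y(g(y))\in\dot U$ for all $y$. The downward closure of $\set{x_y(g(y))}{y\in Y}$ is the required set.
\end{proof}

Items (II) to (IV) of the Main Theorem will be derived from a local form of Martin's axiom.

\begin{definition}\label{def:lma}
$\LMA_{<\lambda}$ is the following statement. For every $\QQ\in\Gamma$ and every $g:\omega_1\times{}^{<\omega}\QQ\to\QQ$ there is a suborder $R\subseteq\QQ$ of size at most $\aleph_1$ and closed under $g$, such that every family of fewer than $\lambda$ dense subsets of $R$ is met by a filter on $R$.
\end{definition}

\begin{remark}\label{rem:fa}
If $\lambda>\aleph_1$, then $\LMA_{<\lambda}$ implies item (IV). Given dense sets $D_\alpha\subseteq\QQ$ for $\alpha<\omega_1$, let $g(\alpha,\langle p\rangle)$ be an extension of $p$ in $D_\alpha$. Then each $D_\alpha\cap R$ is dense in $R$.
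\end{remark}

\section{Forcing arbitrarily large $\aT$}\label{sec:outline}

We restate our goal and explain how the remaining sections contribute to it.

\begin{maintheorem}\label{thm:main}
Assume {\sf CH} and let $\lambda$ be an infinite cardinal with $\lambda^{\aleph_1}=\lambda$. Then some proper, Cohen preserving, $\aleph_2$-c.c.\ forcing forces $\fc=\lambda$ and $\LMA_{<\lambda}$. Statements {\normalfont (I)} to {\normalfont (IV)} from the introduction hold in the extension.
\end{maintheorem}

In Section~\ref{sec:iteration} we define iterations in which the $\xi$-th iterand, and also the $\xi$-th entry of every condition, depends only on a prescribed set $u_\xi$ of earlier coordinates. This restriction is what gives the chain condition. It also rules out the usual proofs of the preservation theorems, which choose the tail of a condition after seeing the generic filter on an entire initial segment.

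Section~\ref{sec:preservation} contains the main argument. We order the conditions in a model $M$ as a product of term forcings, and absorb dense open subsets of this countable product one block of coordinates at a time, in the manner of the Kuratowski--Ulam theorem. After each block we need one dense open set in the ground model. Without disturbing the fusion, the earlier coordinates provide only countably many candidates for this set. Lemma~\ref{lem:successor} merges the candidates by moving along a decreasing sequence of terms, to a depth which can be computed from the coordinates in $u_\xi$. This adapts the interpretation of names in Shelah's preservation theorem for bounding forcings \cite[Chapters~V and~VI]{ShelahBook}.

In Section~\ref{sec:small} we prove the chain condition and show that members of $\Gamma$ in the final extension reflect to subextensions given by $\aleph_1$ coordinates. In Section~\ref{sec:examples} we show that inner regular ideals give members of $\Gamma$, and Section~\ref{sec:proof} concludes the proof. In contrast to \cite{Brian,FSspectra}, no isomorphism-of-names argument is needed to exclude cardinals from the spectrum. A partition of any size below $\lambda$ is destroyed by a generic for a reflected forcing of size $\aleph_1$, added at a coordinate on which the partition does not depend.

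Neither of the two main requirements on $\Gamma$ can simply be omitted. Equality is a pure order on Cohen forcing, and the full product of countably many Cohen forcings collapses $\aleph_1$. If (P2) were weakened to ordinary genericity over models, then random forcing would qualify, and its square adds a Cohen real.

Our construction always gives $\aT=\fc$, and we do not know whether it preserves the Sacks property. So we leave two questions open.

\begin{question}
Is $\aleph_1=\fd<\aT<\fc$ consistent?
\end{question}

\begin{question}
Is $\aT>\aleph_2$ consistent with $\cof(\cN)=\aleph_1$, or with $\mathfrak{u}=\mathfrak{i}=\aleph_1$?
\end{question}

\section{Defining the iteration}\label{sec:iteration}

Every well-founded partial order extends to a well-order. We therefore index the coordinates by ordinals, and record the predecessors of $\xi$ in a set $u_\xi$, its \emph{memory}.

\begin{definition}\label{def:iteration}
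A \emph{$\Gamma$-iteration} $\seq{u_\xi,\dot\QQ_\xi}{\xi<\delta}$ and its forcings $\PP_J$ are given by the following recursion.
\begin{enumerate}[$\bullet$]
\item $u_\xi\subseteq\xi$, and $u_\eta\subseteq u_\xi$ for all $\eta\in u_\xi$. A set $J\subseteq\delta$ is \emph{closed} if $u_\xi\subseteq J$ for all $\xi\in J$. So all $u_\xi$ and all ordinals $\gamma\leq\delta$ are closed.
\item $\dot\QQ_\xi$ is a $\PP_{u_\xi}$-name for a member of $\Gamma$, including its pure order. We fix a set $\TT_\xi$ of $\PP_{u_\xi}$-names for elements of $\dot\QQ_\xi$ which contains one representative of each such name modulo forced equality.
\item For closed $J$, the conditions in $\PP_J$ are the functions $p$ with countable domain contained in $J$ such that $p(\xi)\in\TT_\xi$ for all $\xi\in\dom(p)$. We read $p(\xi)$ as $\one$ outside the domain, and we identify conditions which differ only by entries equal to $\one$.
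\item $q\leq p$ iff $q\restr u_\xi\forces_{\PP_{u_\xi}}q(\xi)\leq p(\xi)$ for all $\xi\in J$.
\end{enumerate}
\end{definition}

We identify $\tau\in\TT_\xi$ with the condition $\{(\xi,\tau)\}$. For a $\PP_\delta$-generic $G$ we write $G_J=G\cap\PP_J$, $\QQ_\xi=\dot\QQ_\xi[G_{u_\xi}]$ and $G(\xi)=\set{p(\xi)[G_{u_\xi}]}{p\in G}$.

\begin{definition}
Let $p,q\in\PP_\delta$ and let $F\subseteq\delta$ be finite.
\begin{enumerate}[$\bullet$]
\item $q\sqsubseteq p$ iff $\one\forces_{\PP_{u_\xi}}q(\xi)\leq p(\xi)$ for all $\xi$.
\item $q\leq_F p$ iff $q\leq p$ and $q\restr u_\xi\forces_{\PP_{u_\xi}}q(\xi)\pr p(\xi)$ for all $\xi\in F$.
\end{enumerate}
\end{definition}

Both relations are preorders contained in $\leq$. The first is the order of a product of term forcings in the sense of Laver.

\begin{lemma}\label{lem:basic}
Let $J\subseteq J'$ be closed and let $G$ be $\PP_\delta$-generic.
\begin{enumerate}[\normalfont (1)]
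\item $\PP_J$ is a complete subforcing of $\PP_{J'}$, and $p\restr J$ is a reduction of $p\in\PP_{J'}$.
\item If $u_\xi\subseteq J$ and $\xi\notin J$, then $p\mapsto(p\restr J,p(\xi))$ is a dense embedding of $\PP_{J\cup\{\xi\}}$ into $\PP_J*\dot\QQ_\xi$. Hence $G(\xi)$ is $\QQ_\xi$-generic over $V[G_J]$.
\item $\PP_J$ is separative, and $p\in G$ iff $p(\xi)[G_{u_\xi}]\in G(\xi)$ for all $\xi$.
\item If $q\leq p$ in $\PP_J$, then there is $q'\sqsubseteq p$ in $\PP_J$ with $q'\leq q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Restriction to $J$ preserves the order. If $r\in\PP_J$ extends $p\restr J$, then $r\cup p\restr(J'\setminus J)$ extends both $r$ and $p$.

(2) The ordinal $\xi$ is not in the memory of any member of $J$, so by (1) the map preserves and reflects the order. Its range is dense, because densely many conditions force a given $\PP_J$-name for an element of $\dot\QQ_\xi$ to equal some member of $\TT_\xi$.

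(3) Suppose that $q$ forces $p(\xi)\in\dot G(\xi)$ for all $\xi$. By (1), the statement for $\xi$ is already forced by $q\restr(u_\xi\cup\{\xi\})$. By (2) and the separativity of $\dot\QQ_\xi$ we get $q\restr u_\xi\forces q(\xi)\leq p(\xi)$. So $q\leq p$, which gives both claims.

(4) Let $q'(\xi)$ name $q(\xi)$ if $q(\xi)\leq p(\xi)$, and $p(\xi)$ otherwise. By induction on $\xi$, the condition $q'\restr u_\xi$ extends $q\restr u_\xi$ and hence forces $q'(\xi)=q(\xi)$.
\end{proof}

Fusion works as for linear iterations of Axiom~A forcings \cite{Baumgartner}.

\begin{lemma}\label{lem:fusion}
Let $F_0\subseteq F_1\subseteq\cdots$ be finite subsets of a closed set $J$, and let $p_{k+1}\leq_{F_k}p_k$ in $\PP_J$ for all $k<\omega$. If $\bigcup_k\dom(p_k)\subseteq\bigcup_kF_k$, then there is $q\in\PP_J$ with $q\leq_{F_k}p_k$ for all $k$.
\end{lemma}

\begin{proof}
We define $q(\xi)$ by recursion on $\xi\in\bigcup_kF_k$. Let $l$ be least with $\xi\in F_l$. By induction, $q\restr u_\xi$ extends every $p_k\restr u_\xi$. So it forces that $\seq{p_k(\xi)}{k<\omega}$ is decreasing, and $\pr$-decreasing from $l$ on. By (P1) there is $q(\xi)\in\TT_\xi$ such that $q\restr u_\xi$ forces $q(\xi)\pr p_k(\xi)$ for all $k\geq l$.
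\end{proof}

\section{Preserving category through the iteration}\label{sec:preservation}

This section is devoted to the iteration theorem.

\begin{theorem}\label{thm:iteration}
For every $\Gamma$-iteration and every closed set $J$, the forcing $\PP_J$ is proper and Cohen preserving.
\end{theorem}

Fix a $\Gamma$-iteration of length $\delta$. All models are assumed to contain it, and $\forces$ refers to $\PP_\delta$ unless another forcing is indicated.

\begin{definition}
Let $M$ be a model and let $\alpha\leq\gamma\leq\delta$ be ordinals in $M$. We put
$$T_{\alpha,\gamma}=\set{t\in M\cap\PP_\delta}{\dom(t)\subseteq[\alpha,\gamma)}$$
and order this countable set by $\sqsubseteq$. For $D\subseteq T_{\alpha,\gamma}\times Y$ and a generic $G$ let
$$D[G]=\set{y\in Y}{(t,y)\in D\text{ for some }t\in G}.$$
\end{definition}

\begin{remark}\label{rem:terms}
If $D$ is open, then so is $D[G]$. For $\beta\in M\cap[\alpha,\gamma]$, the map $(t,s)\mapsto t\cup s$ is an isomorphism from $T_{\alpha,\beta}\times T_{\beta,\gamma}$ onto $T_{\alpha,\gamma}$. By Lemma~\ref{lem:basic}(3) we have $t\cup s\in G$ iff $t,s\in G$. Finally, if $O\in M$ is dense open in $\PP_\gamma$, then $O\cap M$ is dense open in $T_{0,\gamma}$, by Lemma~\ref{lem:basic}(4) and elementarity.
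\end{remark}

We prove the following three statements by simultaneous induction on $\gamma\leq\delta$.

\begin{enumerate}
\item[$(\mathrm A)_\gamma$] Let $M$ be a model and $\alpha\leq\gamma$ with $\alpha,\gamma\in M$. Let $p\in\PP_\alpha$, let $F\subseteq\alpha$ be finite, let $t\in T_{\alpha,\gamma}$, and let $D\subseteq T_{\alpha,\gamma}\times Y$ be dense open. Then there are $q\leq_Fp\cup t$ in $\PP_\gamma$ and a dense open $E\subseteq Y$ such that $q\forces E\subseteq D[\dot G]$.
\item[$(\mathrm B)_\gamma$] $\PP_\gamma$ is Cohen preserving.
\item[$(\mathrm C)_\gamma$] Let $M$ be a model with $\gamma\in M$. Let $p\in T_{0,\gamma}$, let $F\subseteq M\cap\gamma$ be finite, and let $\cD$ be a countable family of dense open subsets of $T_{0,\gamma}$. Then some $q\leq_Fp$ in $\PP_\gamma$ forces that $\dot G$ meets every member of $\cD$.
\end{enumerate}

In $(\mathrm A)_\gamma$ none of $p$, $F$, $Y$ and $D$ is required to lie in $M$. The case $\alpha=\gamma$ of $(\mathrm A)_\gamma$ is trivial, since $T_{\gamma,\gamma}=\{\emptyset\}$. All three statements are trivial for $\gamma=0$. By Remark~\ref{rem:terms}, $(\mathrm C)_\gamma$ implies that $\PP_\gamma$ is proper. We start with three auxiliary lemmas.

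\begin{lemma}\label{lem:one}
Let $M$ be a model, $\xi\in M\cap\delta$ and $\tau\in T_{\xi,\xi+1}$, and let $\cD$ be a countable family of dense subsets of $T_{\xi,\xi+1}$. Then there is $\sigma\in\TT_\xi$ such that $\one\forces\sigma\pr\tau$ and the condition $\sigma$ forces that $\dot G$ meets every member of $\cD$.
\end{lemma}

\begin{proof}
Work in $V[G_{u_\xi}]$ and let $B\subseteq\QQ_\xi$ be the set of evaluations of the names in $T_{\xi,\xi+1}=M\cap\TT_\xi$. Since $M$ contains a name for a function $h$ as in (P2), the set $B$ is closed under such a function. The evaluations of the members of any $D\in\cD$ form a dense subset of $B$. Apply (P2) to these sets and the evaluation of $\tau$, and let $\sigma$ name the result. By Lemma~\ref{lem:basic}(2) and (3), $\sigma$ is as required.
\end{proof}

\begin{lemma}\label{lem:block}
Assume $(\mathrm A)_\beta$. Let $M$ be a model and let $\alpha\leq\beta\leq\gamma$ lie in $M$. Let $p\in\PP_\alpha$, let $F\subseteq\alpha$ be finite, let $t\in T_{\alpha,\beta}$, and let $D\subseteq T_{\alpha,\gamma}\times Y$ be dense open. Then there are $q\leq_Fp\cup t$ in $\PP_\beta$ and a dense open $D'\subseteq T_{\beta,\gamma}\times Y$ such that $q\forces D'[\dot G]\subseteq D[\dot G]$.
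\end{lemma}

\begin{proof}
Regard $D$ as a subset of $T_{\alpha,\beta}\times(T_{\beta,\gamma}\times Y)$ and apply $(\mathrm A)_\beta$ to obtain $q$ and $D'$. Suppose that $q,s\in G$ and $(s,y)\in D'$. Then there is $r\in G\cap T_{\alpha,\beta}$ with $(r\cup s,y)\in D$. As $r\cup s\in G$, we get $y\in D[G]$.
\end{proof}

\begin{lemma}\label{lem:candidates}
Assume $(\mathrm B)_\beta$ and $(\mathrm C)_\beta$. Let $p\in\PP_\beta$ force that the $\PP_\beta$-name $\dot U$ is a dense open subset of $Y$, and let $F\subseteq\beta$ be finite. Then there are $q\leq_Fp$ in $\PP_\beta$ and a countable family $\cE$ of dense open subsets of $Y$ such that $q$ forces that some member of $\cE$ is contained in $\dot U$.
\end{lemma}

\begin{proof}
Let $O$ be the set of all $r\in\PP_\beta$ which are incompatible with $p$ or force $E_r\subseteq\dot U$ for some dense open $E_r\subseteq Y$ in $V$. It is dense open by $(\mathrm B)_\beta$. Take a model $M'$ containing $\beta$, $p$, $F$ and $O$. By $(\mathrm C)_\beta$ and Remark~\ref{rem:terms}, some $q\leq_Fp$ forces that $\dot G$ meets $O\cap M'$. Let $\cE$ consist of one set $E_r$ for each $r\in O\cap M'$ compatible with $p$.
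\end{proof}

The next lemma is the key step of the induction.

\begin{lemma}\label{lem:successor}
$(\mathrm A)_\xi$, $(\mathrm B)_\xi$ and $(\mathrm C)_\xi$ imply $(\mathrm A)_{\xi+1}$.
\end{lemma}

\begin{proof}
Let $M$, $\alpha\leq\xi$, $p$, $F$, $t$ and $D$ be given. After an application of Lemma~\ref{lem:block} with $\beta=\xi$ we may assume that $\alpha=\xi$. Write $u=u_\xi$ and enumerate $Y$ as $\seq{y_k}{k<\omega}$. Put $\tau_0=t$ and recursively choose
$$(\tau_{k+1},z_k)\in D\quad\text{with}\quad\tau_{k+1}\sqsubseteq\tau_k\text{ and }z_k\leq y_k.$$

For each $y\in Y$, the set of all $\tau$ such that $(\tau,z)\in D$ for some $z\leq y$ is dense in $T_{\xi,\xi+1}$. So Lemma~\ref{lem:one} gives, for each $k$, a name $\tau_k'\sqsubseteq\tau_k$ in $\TT_\xi$ which forces $D[\dot G]$ to be dense open. The set $D[G]$ is computed from $G_u$ and $G(\xi)$, and $\QQ_\xi$ is Cohen preserving in $V[G_u]$ by Lemma~\ref{lem:single}. Hence there are $\sigma_k\sqsubseteq\tau_k'$ in $\TT_\xi$ and a $\PP_u$-name $\dot U_k$ for a dense open subset of $Y$ such that
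$$\sigma_k\forces\dot U_k\subseteq D[\dot G].$$

Apply Lemma~\ref{lem:candidates} to $p$, $F$ and the name for $\set{(k,y)}{y\in\dot U_k}\subseteq\omega\times Y$. We obtain $p'\leq_Fp$ in $\PP_\xi$ and a family $\cE=\set{E^j}{j<\omega}$. The diagonal sections $E_j=\set{y}{(j,y)\in E^j}$ are dense open in $Y$, and
$$p'\forces\text{there is }j<\omega\text{ with }E_j\subseteq\dot U_j.$$
Whether $E_j\subseteq\dot U_j$ holds depends only on $G_u$. So there is $\sigma\in\TT_\xi$ which names $\sigma_j$ for the least such $j$, and names $\sigma_0$ if there is none. Then $\sigma\sqsubseteq t$, so $q=p'\cup\sigma$ satisfies $q\leq_Fp\cup t$.

For each $k$ choose $w_k\leq z_k$ in $E_0\cap\dots\cap E_k$. We claim that $q\forces w_k\in D[\dot G]$. Let $G$ be generic with $q\in G$, and let $j$ be least with $E_j\subseteq\dot U_j[G_u]$. Then $\sigma_j\in G$ by Lemma~\ref{lem:basic}(3).
\begin{enumerate}[$\bullet$]
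\item If $j\leq k$, then $w_k\in E_j\subseteq\dot U_j[G_u]\subseteq D[G]$.
\item If $j>k$, then $\sigma_j\sqsubseteq\tau_j\sqsubseteq\tau_{k+1}$, so $\tau_{k+1}\in G$. Thus $z_k\in D[G]$, and therefore $w_k\in D[G]$.
\end{enumerate}
Since $w_k\leq y_k$ for all $k$, the downward closure $E$ of $\set{w_k}{k<\omega}$ is dense open, and $q\forces E\subseteq D[\dot G]$.
\end{proof}

\begin{lemma}\label{lem:limit}
If $\gamma$ is a limit ordinal and $(\mathrm A)_\beta$ holds for all $\beta<\gamma$, then $(\mathrm A)_\gamma$ holds.
\end{lemma}

\begin{proof}
Let $M$, $\alpha<\gamma$, $p$, $F$, $t$ and $D$ be given, and enumerate $Y$ as $\seq{y_k}{k<\omega}$. Fix a sequence $\alpha=\alpha_0<\alpha_1<\cdots$ of members of $M\cap\gamma$ which is cofinal in $M\cap\gamma$. We construct conditions $q_k\in\PP_{\alpha_k}$ and $t_k\in T_{\alpha_k,\gamma}$, dense open sets $D_k\subseteq T_{\alpha_k,\gamma}\times Y$ and increasing finite sets $F_k\subseteq\alpha_k$. We start with $(q_0,t_0,D_0,F_0)=(p,t,D,F)$.

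At step $k$ choose $(s_k,z_k)\in D_k$ with $s_k\sqsubseteq t_k$ and $z_k\leq y_k$. Lemma~\ref{lem:block} with $\beta=\alpha_{k+1}$ yields $q_{k+1}$ and $D_{k+1}$ such that
$$q_{k+1}\leq_{F_k}q_k\cup(s_k\restr\alpha_{k+1})\quad\text{and}\quad q_{k+1}\forces D_{k+1}[\dot G]\subseteq D_k[\dot G].$$
Put $t_{k+1}=s_k\restr[\alpha_{k+1},\gamma)$. Then
$$q_{k+1}\cup t_{k+1}\leq_{F_k}q_k\cup s_k\leq_{F_k}q_k\cup t_k.$$
Each $\dom(q_k\cup t_k)$ is a countable subset of $\sup_l\alpha_l$. So by bookkeeping we can choose the sets $F_k$ such that their union contains all these domains.

By Lemma~\ref{lem:fusion} there is $q\leq_Fp\cup t$ in $\PP_\gamma$ which extends every $q_k\cup s_k$. For each $k$ it forces
$$z_k\in D_k[\dot G]\subseteq D_{k-1}[\dot G]\subseteq\dots\subseteq D_0[\dot G]=D[\dot G].$$
Let $E$ be the downward closure of $\set{z_k}{k<\omega}$.
\end{proof}

\begin{lemma}\label{lem:B}
$(\mathrm A)_\gamma$ implies $(\mathrm B)_\gamma$.
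\end{lemma}

\begin{proof}
Let $t\in\PP_\gamma$ and let $\dot U$ be a $\PP_\gamma$-name for a dense open subset of $Y$. Take a model $M$ containing $\gamma$, $t$, $Y$ and $\dot U$. The set
$$D=\set{(s,y)\in T_{0,\gamma}\times Y}{s\forces y\in\dot U}$$
is open, and it is dense by Lemma~\ref{lem:basic}(4) and elementarity. By $(\mathrm A)_\gamma$ with $\alpha=0$, there are $q\leq t$ and a dense open $E\subseteq Y$ with $q\forces E\subseteq D[\dot G]\subseteq\dot U$.
\end{proof}

\begin{lemma}\label{lem:C}
Let $\gamma>0$. Assume $(\mathrm A)_\gamma$, and assume $(\mathrm B)_\beta$ and $(\mathrm C)_\beta$ for all $\beta<\gamma$. Then $(\mathrm C)_\gamma$ holds.
\end{lemma}

\begin{proof}
Let $M$, $p$, $F$ and $\cD=\set{D_n}{n<\omega}$ be given. If $\gamma$ is a successor, let $\beta$ be its predecessor. Otherwise choose $\beta\in M\cap\gamma$ with $F\subseteq\beta$. For all $n<\omega$ and $s\in T_{\beta,\gamma}$ the set
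$$\set{t\in T_{0,\beta}}{t\cup s'\in D_n\text{ for some }s'\sqsubseteq s\text{ in }T_{\beta,\gamma}}$$
is dense open in $T_{0,\beta}$. So by $(\mathrm C)_\beta$, some $p_1\leq_{F\cap\beta}p\restr\beta$ in $\PP_\beta$ forces that
$$\dot U=\set{(n,s)\in\omega\times T_{\beta,\gamma}}{t\cup s\in D_n\text{ for some }t\in\dot G\cap T_{0,\beta}}$$
is dense open. Lemma~\ref{lem:candidates} gives $p_2\leq_{F\cap\beta}p_1$ in $\PP_\beta$ and a countable family $\cE$ for this name. Let $\seq{S_m}{m<\omega}$ list the sections $\set{s}{(n,s)\in E}$ for $E\in\cE$ and $n<\omega$. They are dense open in $T_{\beta,\gamma}$.

Suppose that a generic $G$ contains $p_2$ and meets every $S_m$. Choose $E\in\cE$ with $E\subseteq\dot U[G]$. For each $n$ there is $s\in G$ with $(n,s)\in E$, and hence there is $t\in G$ with $t\cup s\in D_n$. So $G$ meets every $D_n$.

It thus suffices to find $q\leq_Fp_2\cup p\restr[\beta,\gamma)$ in $\PP_\gamma$ which forces that $\dot G$ meets every $S_m$. If $\gamma=\beta+1$, take $q=p_2\cup\sigma$, where $\sigma$ is given by Lemma~\ref{lem:one} for $\tau=p(\beta)$. If $\gamma$ is a limit, apply $(\mathrm A)_\gamma$ with $\alpha=\beta$, $Y=\omega$ and $D=\set{(s,m)}{s\in S_m}$. The only dense subset of this $Y$ is $Y$ itself, so the resulting $q$ is as required.
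\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iteration}]
Lemmas~\ref{lem:successor} to~\ref{lem:C} give $(\mathrm A)_\gamma$, $(\mathrm B)_\gamma$ and $(\mathrm C)_\gamma$, in this order, from the statements below $\gamma$. So $\PP_\delta$ is proper and Cohen preserving. Both properties pass to the complete subforcing $\PP_J$.
\end{proof}

\section{Small complete subforcings}\label{sec:small}

\begin{definition}
A $\Gamma$-iteration is \emph{small} if for every $\xi$ we have $|u_\xi|\leq\aleph_1$, and the underlying set of $\dot\QQ_\xi$ is forced to be a subset of $\omega_1$.
\end{definition}

Throughout this section we assume {\sf CH} and fix a small $\Gamma$-iteration of arbitrary length $\delta$. Every $a\subseteq\delta$ is contained in the closed set $a\cup\bigcup_{\xi\in a}u_\xi$, its \emph{closure}, which has size at most $|a|\cdot\aleph_1$.

\begin{lemma}\label{lem:density}
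If $J$ is closed and $|J|\leq\aleph_1$, then $\PP_J$ has a dense subset of size at most $\aleph_1$.
\end{lemma}

\begin{proof}
Work in the Boolean completion of $\PP_J$. Let $S$ be the closure under countable joins and meets of the Boolean values $\|\nu\in\dot G(\xi)\|$, for $\xi\in J$ and $\nu<\omega_1$. By {\sf CH} we have $|S|\leq\aleph_1$. We show that below every $p\in\PP_J$ there is a non-zero member of $S$. By separativity, picking one condition below each non-zero member of $S$ then produces a dense set.

Let $M$ be a model containing the iteration, $J$ and $p$. For $r\in M\cap\PP_J$ define $b_r\in S$, by recursion on the least ordinal which includes $\dom(r)$, as
$$b_r=\bigwedge_{\xi\in\dom(r)}\ \bigvee\set{b_s\wedge\|\nu\in\dot G(\xi)\|}{s\in M\cap\PP_{u_\xi}\text{ and }s\forces r(\xi)=\nu}.$$
By induction and Lemma~\ref{lem:basic}(3) we have $b_r\leq r$. By Theorem~\ref{thm:iteration} there is an $(M,\PP_J)$-generic $q\leq p$. For all $r\in M\cap\PP_J$ and $\xi\in\dom(r)$, it forces that some $s\in\dot G\cap M\cap\PP_{u_\xi}$ decides $r(\xi)$. So a second induction gives $q\wedge r\leq b_r$. In particular $q\leq b_p\leq p$.
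\end{proof}

Call $N\prec H(\chi)$ \emph{suitable} if it has size $\aleph_1$, is closed under $\omega$-sequences and contains the iteration. Then $\omega_1\subseteq N$. By {\sf CH}, every element of $H(\chi)$ belongs to a suitable $N$.

\begin{lemma}\label{lem:cc}
Let $N$ be suitable. Then $u=N\cap\delta$ is closed, and $D\cap N$ is a dense subset of $\PP_u$ for every dense $D\subseteq\PP_\delta$ in $N$. Consequently, $\PP_\delta$ is $\aleph_2$-c.c.
\end{lemma}

\begin{proof}
Every element of $N$ of size at most $\aleph_1$ is a subset of $N$. So $u$ is closed and $N\cap\PP_\delta\subseteq\PP_u$. Let $p\in\PP_u$. Then $\dom(p)\in N$, so its closure $J$ is in $N$. By Lemma~\ref{lem:density}, $N$ includes a dense subset of $\PP_J$. Hence $p$ has an extension in $N$, and by elementarity it has one in $D\cap N$.

Now let $A\subseteq\PP_\delta$ be a maximal antichain, and choose a suitable $N$ with $A\in N$. Apply the first part to the set of conditions below a member of $A$. It follows that $A\cap N$ is predense in $\PP_u$, and thus in $\PP_\delta$. Therefore $A\subseteq N$.
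\end{proof}

\begin{lemma}\label{lem:reflection}
Let $N$ be suitable, let $u=N\cap\delta$ and let $G$ be $\PP_\delta$-generic. Suppose that $(\QQ,\leq,\pr)\in N[G]$ is a member of $\Gamma$ in $V[G]$ whose conditions are ordinals. Then $R=\QQ\cap N=\QQ\cap N[G]$, with the restrictions of both orders, belongs to $V[G_u]$ and is a member of $\Gamma$ there.
\end{lemma}

\begin{proof}
We have $N[G]\prec H(\chi)^{V[G]}$. By Lemma~\ref{lem:cc}, $G_u$ meets $D\cap N$ for every dense $D\in N$. So $N[G]$ and $N$ contain the same ordinals. We need two further observations.
\begin{enumerate}[(i)]
\item If $A\in N[G]$, then $A\cap N\in V[G_u]$. Indeed, let $\dot A\in N$ be a name for $A$. Then $A\cap N$ is the set of $x\in N$ for which some $p\in G_u$ forces $x\in\dot A$ in $\PP_\delta$.
\item Every countable $A\subseteq N$ in $V[G_u]$ belongs to $N[G]$. Indeed, $\PP_u$ is proper and $N\cap\PP_\delta$ is dense in it. So there is a countable $C\subseteq N\times(N\cap\PP_\delta)$ in $V$ with $A=\set{x}{(x,p)\in C\text{ for some }p\in G}$. As $N$ is closed under $\omega$-sequences, $C\in N$.
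\end{enumerate}
Coding sequences by sets of pairs, we see that $V[G_u]$ and $N[G]$ have the same $\omega$-sequences of countable subsets of $R$.

Choose $h\in N[G]$ witnessing (P2) for $\QQ$. By (i), the set $R$ and the restrictions of $\leq$, $\pr$ and $h$ lie in $V[G_u]$. By elementarity, $R$ is a separative preorder with a largest element, and it is closed under $h$. Also by elementarity, if $q\in R$ and $D\subseteq R$ is a countable set in $N[G]$, then $D$ is predense below $q$ in $R$ iff it is so in $\QQ$.

Every instance of (P1) or (P2) for $R$ in $V[G_u]$ belongs to $N[G]$. So it has a solution in $\QQ\cap N[G]=R$, and this is also a solution in the sense of $R$. In particular, $R$ is proper in $V[G_u]$.

It remains to see that $R$ is bounding in $V[G_u]$. Let $p\in R$ and let $\dot f$ be an $R$-name for an element of $\baire$. By properness there are $q\leq p$ and countable sets $D_k\subseteq R$, predense below $q$, whose members decide $\dot f(k)$. The sequence $\seq{D_k}{k<\omega}$ is in $N[G]$. Since $\QQ$ is bounding, $N[G]$ contains some $r\leq q$ and a sequence of finite sets $E_k\subseteq D_k$ which are predense below $r$. This sequence lies in $V[G_u]$, and it gives a bound for $\dot f$ below $r$.
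\end{proof}

\section{Constructing pure orders}\label{sec:examples}

Tree forcings come with a sequence of fusion orders rather than with a single pure order. We obtain one by passing to countable joins. Related devices appear in \cite{GJ,Ishiu}.

\begin{definition}
Let $\KK$ be a preorder with a largest element, not necessarily separative, and let $\leq_n$, for $n<\omega$, be preorders on $\KK$ contained in $\leq$. Let $\KK^\sigma$ be the set of non-empty countable subsets of $\KK$. For $\cA,\cB\in\KK^\sigma$ we put
\begin{enumerate}[$\bullet$]
\item $\cA\leq\cB$ iff $\cB$ is predense below every member of $\cA$,
\item $\cA\pr\cB$ iff $\cA\leq\cB$, and for all $p\in\cB$ and $n<\omega$ there is $q\in\cA$ with $q\leq_np$.
\end{enumerate}
\end{definition}

The first relation compares the joins of $\cA$ and $\cB$ in the Boolean completion of $\KK$. So $\KK^\sigma$ is a separative forcing, and $p\mapsto\{p\}$ is a dense embedding of $\KK$ into it.

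\begin{lemma}\label{lem:joins}
The relation $\pr$ is a pure order on $\KK^\sigma$ if the following two conditions hold for all $p\in\KK$ and $n<\omega$.
\begin{enumerate}[\normalfont (a)]
\item If $\seq{\cB_k}{k<\omega}$ is $\pr$-decreasing and $p\in\cB_0$, then there is $q\leq_np$ below which every $\cB_k$ is predense.
\item If $M$ is a model containing $p$, $\KK$ and some fixed parameter, and if $D_k$ is dense in $M\cap\KK$ for each $k<\omega$, then there is $q\leq_np$ below which every $D_k$ is predense.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\seq{\cB_k}{k<\omega}$ be $\pr$-decreasing. For all $l,n<\omega$ and $p\in\cB_l$, apply (a) to $\seq{\cB_k}{k\geq l}$. The set of the resulting conditions is a $\pr$-lower bound. This proves (P1).

For (P2), let $M$ be a model as in (b) and let $\cB\in M\cap\KK^\sigma$, so that $\cB\subseteq M$. Let $D_k$ be dense in $M\cap\KK^\sigma$ for $k<\omega$, and put
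$$D_k'=\set{r\in M\cap\KK}{\{r\}\leq\cC\text{ for some }\cC\in D_k}.$$
This set is dense in $M\cap\KK$. For given $r$, choose $\cC\leq\{r\}$ in $D_k$, and then a common extension in $M$ of $r$ and a member of $\cC$. Now apply (b) to the sets $D'_k$, for all $p\in\cB$ and $n<\omega$. The set $\cA$ of the resulting conditions satisfies $\cA\pr\cB$, and every $D_k$ is predense below $\cA$.
\end{proof}

\begin{remark}
Let $\KK$ be Sacks or Silver forcing with its usual fusion orders. For (a), take the limit of a fusion sequence with $p_k\in\cB_k$. For (b), note that each step of the usual proof of Axiom~A makes finitely many extensions into a dense set, and so stays inside $M$ even if the dense set is not in $M$. Hence $\KK^\sigma\in\Gamma$.
\end{remark}

We turn to ideals. Sets outside an ideal are called \emph{positive}. The arguments in the next proof are standard for $\sigma$-ideals generated by closed sets, compare \cite[Section~4.1]{Zapletal}.

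\begin{lemma}\label{lem:ideal}
Let $X$ be a compact metric space and let $I$ be an inner regular $\sigma$-ideal on $X$, generated by closed sets, with $X\notin I$. Let $\KK_I$ be the set of positive compact sets, ordered by inclusion. Then $\KK_I^\sigma$ carries a pure order with which it belongs to $\Gamma$.
\end{lemma}

\begin{proof}
Fix a family $\set{C_n}{n<\omega}$ of closed sets with $C_0=X$, closed under finite intersections, such that every open set is a union of some of its members. Since $I$ is a $\sigma$-ideal, we have:
\begin{enumerate}
\item[$(*)$] If $K$ is positive and $E\in I$ is closed, then there is $n$ such that $C_n\cap E=\emptyset$ and $K\cap C_n$ is positive.
\end{enumerate}
For the same reason, a countable subset of $\KK_I$ which covers $K\in\KK_I$ is predense below $K$. Put $L\leq_nK$ iff $L\subseteq K$, and $L\cap C_n$ is positive in case $K\cap C_n$ is positive.

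We verify (a) and (b) of Lemma~\ref{lem:joins} for $K\in\KK_I$ and $n<\omega$. If $K\cap C_n\in I$, we may replace $n$ by $0$. So assume that $K\cap C_n$ is positive. In case (a) write $D_k=\cB_k$. By inner regularity, in both cases it suffices to show that the Borel set
$$Z=K\cap C_n\cap\bigcap_{k<\omega}\bigcup D_k$$
is positive. So let $E_k\in I$ be closed for $k<\omega$. We find a point in $Z\setminus\bigcup_kE_k$.

In case (a), start with $K_0=K$ and $n_0=n$. Suppose that $K_k\in\cB_k$ and that $K_k\cap C_{n_k}$ is positive. By $(*)$ choose $C_{n_{k+1}}\subseteq C_{n_k}\setminus E_k$ such that $K_k\cap C_{n_{k+1}}$ is positive. Then choose $K_{k+1}\leq_{n_{k+1}}K_k$ in $\cB_{k+1}$. By compactness $\bigcap_k(K_k\cap C_{n_k})$ is non-empty, and any of its points works.

In case (b), let the fixed parameter be $\seq{C_n}{n<\omega}$. Start with $K_0=K\cap C_n\in M$. Given $K_k\in M\cap\KK_I$, use $(*)$ and the density of $D_k$ to find $K_{k+1}\in D_k$ with $K_{k+1}\subseteq K_k\setminus E_k$. Any point of $\bigcap_kK_k$ works.

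Finally we show that $\KK_I$ is bounding. Let $\dot f$ be a name for an element of $\baire$. By the argument for (b), every condition has an extension $K$ which, for each $k$, is covered by a countable set $D_k$ of conditions deciding $\dot f(k)$. Remove from $K$ all its relatively open subsets that lie in $I$. After this, every closed member of $I$ is nowhere dense in $K$, so comeager subsets of $K$ are positive. Let $O_k$ be the union of the interiors, relative to $K$, of the sets $L\cap K$ for $L\in D_k$. By the Baire category theorem, $O_k$ is dense in $K$. So $\bigcap_kO_k$ is positive and contains some $K'\in\KK_I$. For each $k$, finitely many members of $D_k$ cover the compact set $K'$. Hence $K'$ forces a ground model bound on $\dot f$.
\end{proof}

\begin{proposition}\label{prop:cover}
Let $\lambda$ be uncountable and assume $\LMA_{<\lambda}$. Let $I$ be an inner regular $\sigma$-ideal on a Polish space, generated by closed sets. Then no positive Borel set is covered by fewer than $\lambda$ members of $I$.
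\end{proposition}

\begin{proof}
It suffices to show that a positive compact set $X$ is not covered by a family $\cE\subseteq I$ of fewer than $\lambda$ closed sets. Restrict $I$ to $X$ and use the notation of Lemma~\ref{lem:ideal}. Choose $R\subseteq\KK_I^\sigma$ as in Definition~\ref{def:lma}, closed under a function which sends each $\cA$ to a singleton $\{K\}\subseteq\cA$, and under the functions which send $\{K\}$ to $\{K\cap C_n\}$ whenever $K\cap C_n$ is positive. By $(*)$, for each $E\in\cE$ the set
$$\set{\{K\}\in R}{K\cap E=\emptyset}$$
is dense in $R$. Let $H$ be a filter on $R$ which meets all these sets. Any finitely many $K$ with $\{K\}\in H$ have a common extension in $\KK_I$. By compactness some $x\in X$ belongs to all $K$ with $\{K\}\in H$. Then $x\notin\bigcup\cE$.
\end{proof}

For partitions, the last lemma of this section is essentially the fusion argument of Miller \cite{Miller}, and $\KK_I$ is equivalent to his partition forcing.

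\begin{lemma}\label{lem:pointcountable}
Let $\cC$ be a family of closed subsets of a Polish space $X$ such that each point lies in at most countably many members of $\cC$. Then the $\sigma$-ideal $I$ generated by $\cC$ is inner regular.
\end{lemma}

\begin{proof}
Let $A$ be a positive Borel set and let $f:\baire\to A$ be a continuous surjection. The preimages of the members of $\cC$ form a point-countable family of closed sets, and no countable subfamily covers $\baire$. If a compact $K\subseteq\baire$ is not covered by a countable subfamily, then $f[K]$ is a positive compact subset of $A$. So we may assume that $A=X$.

Fix a complete metric on $X$, and let $P$ be the complement of the union of all open sets in $I$. Then $P$ is non-empty and closed, and each member of $\cC$ is nowhere dense in $P$. We construct increasing sequences of finite sets $Q_n\subseteq P$ and $\cC_n\subseteq\cC$, where $Q_0$ is a singleton. To obtain $Q_{n+1}$, we add for each $x\in Q_n$ a point of $P\setminus\bigcup\cC_n$ at distance less than $2^{-n}$ from $x$. By bookkeeping we arrange that every member of $\cC$ which meets $Q=\bigcup_nQ_n$ belongs to some $\cC_n$.

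The set $Q$ is totally bounded, so its closure $K$ is compact. Suppose that some $C\in\cC$ contains a non-empty relatively open subset $O$ of $K$, and pick $x\in O\cap Q$. For large $n$ we have $x\in Q_n$ and $C\in\cC_n$, and the point added for $x$ at step $n$ lies in $O\setminus C$. This is a contradiction. So all members of $\cC$ are nowhere dense in $K$, and $K$ is positive by the Baire category theorem.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:main}]
As $\lambda^{\aleph_1}=\lambda$, we have $2^{\aleph_1}\leq\lambda$ and $\cof(\lambda)>\aleph_1$. We construct a small $\Gamma$-iteration of length $\lambda$ with the following property.
\begin{enumerate}
\item[$(\dagger)$] Let $u\subseteq\lambda$ be closed with $|u|\leq\aleph_1$, and let $\dot\QQ$ be a $\PP_u$-name for a member of $\Gamma$ on a subset of $\omega_1$. Then there are $\lambda$ many $\xi$ with $u_\xi=u$ and $\one\forces\dot\QQ_\xi=\dot\QQ$.
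\end{enumerate}
Fix a function $e:\lambda\to[\lambda]^{\leq\aleph_1}\times\lambda$ which takes every value $\lambda$ many times. At stage $\xi$ let $e(\xi)=(u,i)$. Suppose that $u$ is a closed subset of $\xi$. By Lemma~\ref{lem:density} there are, modulo forced equality, at most $2^{\aleph_1}$ many $\PP_u$-names as in $(\dagger)$. List them in order type $\lambda$, with repetitions allowed, using the same list at all stages that concern $u$. Put $u_\xi=u$ and let $\dot\QQ_\xi$ be the $i$-th name. If $u$ is not a closed subset of $\xi$, put $u_\xi=\emptyset$ and let $\dot\QQ_\xi$ be trivial. Every $u\in[\lambda]^{\leq\aleph_1}$ is bounded in $\lambda$, so $(\dagger)$ holds.

By Theorem~\ref{thm:iteration} and Lemma~\ref{lem:cc}, $\PP_\lambda$ is proper, Cohen preserving and $\aleph_2$-c.c. In particular it preserves all cardinals. Let $G$ be $\PP_\lambda$-generic. By {\sf CH} in $V$ and Remark~\ref{rem:cohen}, we have $\fd=\cof(\cM)=\aleph_1$ in $V[G]$. Applying Lemma~\ref{lem:density} to the closures of the countable subsets of $\lambda$, we see that $\PP_\lambda$ has a dense subset of size at most $\lambda$. Counting nice names gives $\fc\leq\lambda$ in $V[G]$.

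Next we verify $\LMA_{<\lambda}$ in $V[G]$. Let $\QQ\in\Gamma$ and $g:\omega_1\times{}^{<\omega}\QQ\to\QQ$ be given. We may assume that the conditions of $\QQ$ are ordinals. In $V$ choose a suitable $N$ containing names for $\QQ$, its two orders and $g$. Put $u=N\cap\lambda$ and $R=\QQ\cap N[G]$. Then $|R|\leq\aleph_1$, and $R$ is closed under $g$ since $\omega_1\subseteq N$. By Lemma~\ref{lem:reflection}, $R$ is a member of $\Gamma$ in $V[G_u]$. So $R$ is isomorphic to $\dot\QQ[G_u]$ for some name $\dot\QQ$ as in $(\dagger)$.

Let $\cD\in V[G]$ be a family of $\kappa<\lambda$ dense subsets of $\dot\QQ[G_u]$. It is coded by a subset of $\kappa\times\omega_1$. By the $\aleph_2$-c.c.\ there is a closed $J\supseteq u$ in $V$ with $|J|\leq\kappa\cdot\aleph_1+\aleph_1<\lambda$ and $\cD\in V[G_J]$. By $(\dagger)$ choose $\xi\notin J$ with $u_\xi=u$ and $\QQ_\xi=\dot\QQ[G_u]$. By Lemma~\ref{lem:basic}(2), the filter $G(\xi)$ is generic over $V[G_J]$, so it meets every member of $\cD$. This proves $\LMA_{<\lambda}$.

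From now on we work in $V[G]$. By Lemma~\ref{lem:pointcountable} and Proposition~\ref{prop:cover}, every point-countable cover of a Polish space by fewer than $\lambda$ closed sets has a countable subcover. Since $\baire$ is not $\sigma$-compact, it follows that
$$\lambda\leq\aT\leq\fc\leq\lambda.$$
This proves (I) and (II). The first half of (III) is Proposition~\ref{prop:cover}. For the second half, let $A$ be a positive Borel set all of whose compact subsets lie in $I$. Being a continuous image of $\baire$, the set $A$ is a union of $\fd=\aleph_1$ compact sets, and these belong to $I$. Finally, (IV) follows from Remark~\ref{rem:fa}.
\end{proof}

\end{document}
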